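\documentclass[psamsfonts]{amsart}

\usepackage{amsmath, amsfonts, amssymb, latexsym}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\begin{document}

\title[Heat trace and conformal radius]{On the heat trace of a plane domain with given conformal radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richard S. Laugesen and Carlo Morpurgo in 1998, extending a theorem of George P\'olya and Menahem Schiffer, proved that among simply connected plane domains of given conformal radius the disk minimizes the sums $\sum\Phi(1/\lambda_n)$ over the Dirichlet eigenvalues, where $\Phi$ is convex and increasing. The heat trace
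\[Z_\Omega(t)=\sum_{n\geq1}e^{-t\lambda_n(\Omega)},\qquad t>0,\]
is not a sum of this kind, and their theorem leaves open whether the disk minimizes it for every $t$. We settle this problem for convex domains, where the disk is the only minimizer, by showing that the heat trace is a convex function of $\log|f'|$, with $f$ the Riemann map. It also follows that the regular $N$-gon is the maximizer among convex domains with $N$-fold symmetry. The proof combines a matrix trace inequality with the probability tail argument by which Baricz and Prabhu recently proved the Ismail--Miller conjecture. For arbitrary simply connected domains we show that the disk maximizes every product $\lambda_1\cdots\lambda_n$. This yields the heat trace inequality in an integrated form and for an explicit range of times, but the remaining times stay open for non-convex domains.
\end{abstract}

\maketitle

\section{\bf The problem and its reduction to a convexity property}

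Let $\Omega$ be a bounded simply connected plane domain, let $0<\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\ldots$ be the eigenvalues of its Dirichlet Laplacian, and let $Z_\Omega(t)=\sum_{n\geq1}e^{-t\lambda_n(\Omega)}$ be its heat trace. We fix a conformal map $f$ of the unit disk $\D$ onto $\Omega$. The number $R=|f'(0)|$ is the conformal radius of $\Omega$ at $f(0)$, and $D$ stands for a disk of radius $R$.

P\'olya and Szeg\H{o} \cite{PolyaSzego} proved that $\lambda_1(\Omega)\leq\lambda_1(D)$, and P\'olya and Schiffer \cite{PolyaSchiffer} extended this to
\begin{equation}\label{eq:PS}
\sum_{k=1}^n\frac{1}{\lambda_k(\Omega)}\geq\sum_{k=1}^n\frac{1}{\lambda_k(D)},\qquad n\geq1.
\end{equation}
A refinement of \eqref{eq:PS} is given in \cite{DittmarHantke}. Laugesen and Morpurgo \cite{LaugesenMorpurgo} showed that $1/\lambda_k$ may be replaced in \eqref{eq:PS} by $\Phi(1/\lambda_k)$ for any convex increasing function $\Phi$, which covers the spectral zeta function. They also obtained a version in the form of the Schwarz lemma, for which see also \cite{CarrollRatzkin}. The heat trace corresponds to $\Phi(s)=e^{-t/s}$, and this function is convex only for $s\leq t/2$. So their theorem leaves open the problem whether
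\begin{equation}\label{eq:problem}
Z_\Omega(t)\geq Z_D(t)\qquad\text{for every }t>0.
\end{equation}
It gives \eqref{eq:problem} when $t\geq2/\lambda_1(\Omega)$. If $\Omega$ is not a disk centered at $f(0)$, then its area satisfies $|\Omega|>\pi R^2$, and Weyl's law gives \eqref{eq:problem} also for $t$ below a threshold that depends on $\Omega$. To our knowledge the times in between have not been treated, even for convex domains.

Two sharp bounds are known to hold for all times. Luttinger \cite{Luttinger} proved that $Z_\Omega$ does not exceed the heat trace of the disk of the same area, and \eqref{eq:problem} is the companion of this bound from below. Laugesen and Siudeja \cite{LaugesenSiudeja} found a lower bound for starlike domains in terms of the area and a geometric factor. Their bound does not imply \eqref{eq:problem}, not even for convex domains close to a disk (see Remark C below). In this paper we prove \eqref{eq:problem} for all convex domains.

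We begin by moving the problem to the unit disk. For a bounded real function $\varphi$ on $\D$ let $\lambda_n(\varphi)$ be the Dirichlet eigenvalues of $-\Delta u=\lambda e^{\varphi}u$ in $\D$, and for fixed $t>0$ put
\[Z(\varphi)=\sum_{n\geq1}e^{-t\lambda_n(\varphi)}.\]
If $\varphi=\log|g'|^2$ for a conformal map $g$, then $Z(\varphi)=Z_{g(\D)}(t)$, since the Dirichlet integral is conformally invariant. The min-max principle gives $|\log\lambda_n(\varphi)-\log\lambda_n(\psi)|\leq\|\varphi-\psi\|_\infty$, and hence $Z$ is continuous in the supremum norm. It is also invariant under rotations of $\D$.

Let $\K$ be the set of real functions $\varphi$ which are harmonic in a neighborhood of $\overline{\D}$ and satisfy
\[2+z\cdot\nabla\varphi(z)>0,\qquad z\in\overline{\D}.\]
This set is convex and invariant under rotations. Every $\varphi\in\K$ has the form $\log|g'|^2$ with $g$ holomorphic, and the above condition reads $\re(1+zg''/g')>0$. By the classical criterion for convex maps \cite[Theorem 2.11]{Duren}, applied on a slightly larger disk, $g$ maps $\D$ conformally onto a bounded convex domain with smooth boundary. Conversely, if $\Omega$ is convex, then the same criterion shows that
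\[\varphi_r(z)=\log|f'(rz)|^2\]
belongs to $\K$ for $0\leq r<1$. For $r>0$ this function comes from the map $f(rz)/r$, so that
\[Z(\varphi_r)=Z_{f(r\D)}(r^2t)\qquad\text{and}\qquad Z(\varphi_0)=Z_D(t).\]

Suppose for the moment that $Z$ is convex on $\K$. For $\varphi\in\K$ and a probability measure $m$ on the unit circle, write $\varphi^m(z)=\int\varphi(\xi z)\dd m(\xi)$. Then we have
\begin{equation}\label{eq:jensen}
Z(\varphi^m)\leq Z(\varphi).
\end{equation}
Indeed, for $m$ with finite support this follows from convexity and rotation invariance, and every $\varphi^m$ is a uniform limit of such finite averages. Now let $\Omega$ be convex and $0\leq r<r'<1$. Poisson's formula for the harmonic function $\zeta\mapsto\varphi_{r'}(\zeta z)$ shows that $\varphi_r=(\varphi_{r'})^m$, where $m$ is the harmonic measure of the point $r/r'$. By \eqref{eq:jensen} and the domain monotonicity of the eigenvalues we arrive at
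\begin{equation}\label{eq:chain}
Z_D(t)=Z(\varphi_0)\leq Z(\varphi_r)\leq Z(\varphi_{r'})\leq Z_\Omega(r'^2t),
\end{equation}
and \eqref{eq:problem} follows as $r'\to1$. For convex domains the problem is therefore reduced to the first of the following theorems.

\begin{theorem}\label{thm:convexity}
For every $t>0$, the function $\varphi\mapsto Z(\varphi)$ is convex on $\K$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded convex domain and let $t>0$. Then $r\mapsto Z_{f(r\D)}(r^2t)$ is nondecreasing on $(0,1)$ and
\[Z_\Omega(t)\geq Z_D(t),\]
with equality only if $\Omega$ is a disk centered at $f(0)$. If, in addition, $\Omega$ is invariant under the rotation by $2\pi/N$ about $f(0)$, where $N\geq3$, then
\[Z_\Omega(t)\leq Z_{P}(t),\]
where $P$ is the regular $N$-gon whose conformal radius at its center is $R$.
\end{theorem}

Without convexity our result is only partial. We strengthen \eqref{eq:PS} from sums of reciprocals to products, and this leaves \eqref{eq:problem} undecided for non-convex domains and $t<R^2/4$.

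\begin{theorem}\label{thm:general}
If $\Omega$ is a bounded simply connected domain, then
\[\lambda_1(\Omega)\cdots\lambda_n(\Omega)\leq\lambda_1(D)\cdots\lambda_n(D),\qquad n\geq1.\]
Moreover, we have
\[\int_t^\infty\left(Z_\Omega(s)-Z_D(s)\right)\frac{\dd s}{s}\geq0\qquad\text{for every }t>0,\]
and $Z_\Omega(t)\geq Z_D(t)$ whenever $t\geq1/\lambda_1(\Omega)$ or $t\geq R^2/4$.
\end{theorem}

The idea behind Theorem \ref{thm:convexity} is taken from Baricz and Prabhu \cite{BariczPrabhu}. They had to show that the derivative of the heat trace $\sum_n e^{-tj_{\nu,n}^2}$ with respect to the order $\nu$ is monotone in $t$, where $j_{\nu,n}$ are the positive zeros of the Bessel function $J_\nu$. They wrote $1-2xS_\nu(x)$, with $S_\nu$ the Laplace transform of minus this derivative, as an average of squares of completely monotonic functions. Bernstein's theorem then exhibits the derivative as a multiple of the tail of a probability measure. We apply this argument to the diagonal of the heat kernel, and we show that the resulting monotonicity in $t$ controls the second variation of $Z$. Transplantation to the disk and averaging over rotations go back to \cite{PolyaSchiffer,LaugesenMorpurgo}.

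\section{\bf Proof of the theorems}

For a bounded domain $U$ let $u_n$ be real orthonormal Dirichlet eigenfunctions with eigenvalues $\lambda_n$, and let
\[p_t(a,y)=\sum_{n\geq1}e^{-t\lambda_n}u_n(a)u_n(y)\]
be the heat kernel. It is positive, smooth for $t>0$ and $a,y\in U$, and bounded by $1/(4\pi t)$. Our first lemma is the tail argument.

\begin{lemma}\label{lem:tail}
Let $U$ be a bounded convex domain with smooth boundary and let $a\in U$. Then there is a probability measure $\omega_a$ on $[0,\infty)$ such that
\[4\pi t\,p_t(a,a)=\omega_a((t,\infty)),\qquad t>0.\]
In particular, $\partial\left(tp_t(a,a)\right)/\partial t\leq0$ for all $t>0$. This inequality is strict when $U=\D$ and $a=0$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:tail}]
For $x>0$ consider the Green function of $x-\Delta$ with pole at $a$, that is
\[G_x(y)=\int_0^\infty e^{-xt}p_t(a,y)\dd t.\]
It vanishes on $\partial U$, and it differs from $K_0(\sqrt{x}|y-a|)/(2\pi)$ by a function which is smooth on $\overline U$. By the semigroup property and Tonelli's theorem we have
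\[S_a(x):=\int_UG_x^2(y)\dd y=\int_0^\infty\!\!\int_0^\infty e^{-x(s+s')}p_{s+s'}(a,a)\dd s\,\dd s'=\int_0^\infty e^{-xt}\,tp_t(a,a)\dd t.\]

Put $v(y)=(y-a)\cdot\nabla G_x(y)$. Away from $a$ we have $\Delta G_x=xG_x$, and therefore $\Delta v=xv+2xG_x$. Let $U_\varepsilon$ be $U$ with the closed disk of radius $\varepsilon$ about $a$ removed, and let $\nn$ be the outer normal. Green's identity gives
\[2x\int_{U_\varepsilon}G_x^2\dd y=\int_{\partial U_\varepsilon}\left(G_x\,\partial_{\nn}v-v\,\partial_{\nn}G_x\right)\dd\sigma.\]
On $\partial U$ we have $G_x=0$ and $v=((y-a)\cdot\nn)\,\partial_{\nn}G_x$. On the small circle, as $\varepsilon\to0$, we have $v\to-1/(2\pi)$ and $2\pi\varepsilon\,\partial_{\nn}G_x\to1$, while $G_x=\mathcal{O}(\log(1/\varepsilon))$ and $\nabla v$ stays bounded. Hence the contribution of this circle tends to $1/(2\pi)$, and we obtain the identity of Rellich--Pohozaev type
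\begin{equation}\label{eq:rellich}
\rho_a(x):=1-4\pi xS_a(x)=2\pi\int_{\partial U}\left((y-a)\cdot\nn\right)\left(\partial_{\nn}G_x(y)\right)^2\dd\sigma(y).
\end{equation}

Recall that the class of completely monotonic functions is closed under products, nonnegative linear combinations and pointwise limits \cite[Chapter 1]{SSV}. For $y\in U$ with $y\neq a$, the function $x\mapsto G_x(y)$ is the Laplace transform of a positive function, so it is completely monotonic. The same is then true of
\[x\mapsto-\partial_{\nn}G_x(y)=\lim_{\varepsilon\to0^+}\varepsilon^{-1}G_x(y-\varepsilon\nn),\qquad y\in\partial U,\]
and of its square. Since $U$ is convex, we have $(y-a)\cdot\nn\geq0$, and \eqref{eq:rellich} shows that $\rho_a$ is completely monotonic. Moreover, $tp_t(a,a)$ is bounded and decays exponentially, so $S_a$ is bounded and $\rho_a(0^+)=1$. By Bernstein's theorem $\rho_a$ is the Laplace transform of a probability measure $\omega_a$ on $[0,\infty)$. Consequently
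\[\int_0^\infty e^{-xt}\,4\pi tp_t(a,a)\dd t=\frac{1-\rho_a(x)}{x}=\int_0^\infty e^{-xt}\omega_a((t,\infty))\dd t.\]
The two functions under the transform agree almost everywhere, and since both are right continuous, they agree everywhere.

Finally, let $U=\D$ and $a=0$. Then $-\partial_{\nn}G_x=1/(2\pi I_0(\sqrt{x}))$ on the unit circle, and \eqref{eq:rellich} becomes\footnote{This is the function $r_0$ of \cite[Section 3]{BariczPrabhu}.}
\[\rho_0(x)=\frac{1}{I_0^2(\sqrt{x})}=\prod_{n\geq1}\left(1+\frac{x}{j_{0,n}^2}\right)^{-2}.\]
So $\omega_0$ is the law of $X+Y$, where $X$ is exponential with rate $c=j_{0,1}^2$ and $Y$ is a sum, with finite mean, of further independent exponential variables. For each $t>0$ we have $\mathbb{P}(Y<t)>0$, because a remote tail of this sum is below $t/2$ with positive probability by Markov's inequality, and so, independently, is the sum of the finitely many other terms. Hence the continuous density $\mathbb{E}\left[ce^{-c(t-Y)};Y<t\right]$ of $\omega_0$ is positive for all $t>0$, which is the last assertion.
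\end{proof}

The next lemma estimates the heat trace of a weighted problem through the heat kernel of the unweighted one. It needs no assumption on the shape of the domain.

\begin{lemma}\label{lem:weight}
Let $U$ be a bounded domain, let $h$ be a bounded measurable real function on $U$, and let $\mu_n$ be the Dirichlet eigenvalues of $-\Delta u=\mu e^hu$ in $U$. Fix $t>0$ and put
\[p(a)=p_t(a,a),\qquad q(a)=-t\frac{\partial p_t(a,a)}{\partial t}=\sum_{n\geq1}t\lambda_ne^{-t\lambda_n}u_n^2(a).\]
Then we have
\[\sum_{n\geq1}e^{-t\mu_n}\geq\int_U\left((1-h)e^h\,p+\left(e^h-1\right)q\right)\dd a.\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:weight}]
Fix $n$ and consider the positive definite $n\times n$ matrices
\[\Lambda={\rm diag}(t\lambda_1,\ldots,t\lambda_n),\qquad M=\left(\int_Ue^hu_iu_k\dd a\right)_{i,k=1}^n,\qquad A=M^{-1/2}\Lambda M^{-1/2}.\]
If $u=\sum_{i\leq n}c_iu_i$, then $t\int_U|\nabla u|^2=\langle c,\Lambda c\rangle$ and $\int_Ue^hu^2=\langle c,Mc\rangle$. By the min-max principle, for $k\leq n$ the number $t\mu_k$ does not exceed the $k$th smallest eigenvalue of $A$. Hence $\sum_{k\geq1}e^{-t\mu_k}\geq\tr e^{-A}$.

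For every positive definite matrix $\Gamma$ we have the Gibbs variational inequality
\begin{equation}\label{eq:gibbs}
\tr e^{-A}\geq\tr\Gamma-\tr(\Gamma\log\Gamma)-\tr(\Gamma A).
\end{equation}
Indeed, in an orthonormal eigenbasis of $\Gamma$ with eigenvalues $\gamma_k$, the convexity of the exponential function gives $(e^{-A})_{kk}\geq e^{-A_{kk}}\geq\gamma_k(1-\log\gamma_k-A_{kk})$. We choose
\[\Gamma=M^{1/2}e^{-\Lambda}M^{1/2},\]
for which $\tr\Gamma=\tr(Me^{-\Lambda})$ and $\tr(\Gamma A)=\tr(\Lambda e^{-\Lambda})$.

To bound the remaining term we use the Araki--Lieb--Thirring inequality \cite{Araki,LiebThirring}. It states that $\tr\,(B^{1/2}CB^{1/2})^\alpha\leq\tr(B^\alpha C^\alpha)$ for positive definite matrices $B$ and $C$ and all $\alpha\geq1$. Thus $\tr\Gamma^\alpha\leq\tr(M^\alpha e^{-\alpha\Lambda})$, with equality at $\alpha=1$. Comparing the right derivatives at $\alpha=1$ we obtain
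\begin{equation}\label{eq:alt}
\tr(\Gamma\log\Gamma)\leq\tr\left(e^{-\Lambda}M\log M\right)-\tr\left(M\Lambda e^{-\Lambda}\right).
\end{equation}

Next we claim that
\begin{equation}\label{eq:opjensen}
(M\log M)_{ii}\leq\int_Uhe^hu_i^2\dd a,\qquad i\leq n,
\end{equation}
which is an instance of Jensen's operator inequality. For $s>0$, let $w$ run over the span of $u_1,\ldots,u_n$. Then
\[\left((M+s)^{-1}\right)_{ii}=\sup_w\int_U\left(2u_iw-(e^h+s)w^2\right)\dd a\leq\int_U\frac{u_i^2}{e^h+s}\dd a.\]
Since $M_{ii}=\int_Ue^hu_i^2$ and $\int_Uu_i^2=1$, the claim follows from the representation
\[y\log y=\int_0^\infty\left(\frac{y}{1+s}-1+\frac{s}{y+s}\right)\dd s,\qquad y>0.\]

Inserting \eqref{eq:alt} and \eqref{eq:opjensen} into \eqref{eq:gibbs} we arrive at
\[\sum_{k\geq1}e^{-t\mu_k}\geq\sum_{i=1}^ne^{-t\lambda_i}\int_U\left((1-h)e^h+t\lambda_i\left(e^h-1\right)\right)u_i^2\dd a.\]
As $h$ is bounded and $\sum_i(1+t\lambda_i)e^{-t\lambda_i}<\infty$, we may let $n\to\infty$ by dominated convergence.
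\end{proof}

We can now prove Theorem \ref{thm:convexity}. Let $\varphi=\log|g'|^2\in\K$, let $\psi$ be a bounded continuous real function on $\D$, and put $U=g(\D)$ and $h=\psi\circ g^{-1}$. The numbers $\lambda_n(\varphi+s\psi)$ are the Dirichlet eigenvalues of $-\Delta u=\mu e^{sh}u$ in $U$. The functions $p$ and $q$ of Lemma \ref{lem:weight} are nonnegative and integrable, and $\int_Up=Z(\varphi)$. Uniformly on $U$, as $s\to0$, we have
\[(1-sh)e^{sh}=1-\frac{s^2h^2}{2}+\mathcal{O}(|s|^3),\qquad e^{sh}-1=sh+\frac{s^2h^2}{2}+\mathcal{O}(|s|^3).\]
Therefore Lemma \ref{lem:weight} yields
\begin{equation}\label{eq:second}
Z(\varphi+s\psi)\geq Z(\varphi)+s\int_Uhq\,\dd a+\frac{s^2}{2}\int_Uh^2(q-p)\dd a-\mathcal{O}(|s|^3).
\end{equation}
The coefficient of $s^2$ is where the tail argument enters. Since $U$ is convex with smooth boundary, Lemma \ref{lem:tail} gives
\[q(a)-p(a)=-\frac{\partial}{\partial t}\left(tp_t(a,a)\right)\geq0,\qquad a\in U.\]

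Now take $\varphi,\chi\in\K$ and consider the continuous function $y(s)=Z((1-s)\varphi+s\chi)$ on $[0,1]$. The whole segment lies in $\K$, so we may apply \eqref{eq:second} at each of its points with $\psi=\chi-\varphi$. Adding the inequalities for the increments $\varepsilon$ and $-\varepsilon$ we get
\[\liminf_{\varepsilon\to0}\frac{y(s+\varepsilon)+y(s-\varepsilon)-2y(s)}{\varepsilon^2}\geq0,\qquad 0<s<1.\]
It follows that for $\delta>0$ the function
\[y(s)-(1-s)y(0)-sy(1)-\delta s(1-s)\]
cannot attain its maximum in $(0,1)$, because its second differences at an interior point are positive for small $\varepsilon$. It vanishes at both endpoints, and so it is nonpositive. Letting $\delta\to0$ we obtain $y(s)\leq(1-s)y(0)+sy(1)$, and Theorem \ref{thm:convexity} is proved.

We turn to Theorem \ref{thm:main}. The monotonicity and the lower bound now follow from \eqref{eq:chain}. For the case of equality we may assume by scaling that $R=1$. Suppose that $\Omega$ is not a disk centered at $f(0)$, and fix $0<r<1$. Then $f'$ is not constant, so the harmonic function $\varphi_r$ vanishes at the origin but on no open set. We apply \eqref{eq:second} with $\varphi=0$, $U=\D$ and $h=\psi=\varphi_r$. Since $q$ is radial, the mean value property gives $\int_\D hq=0$. The continuous function $q-p$ is nonnegative, and it is positive at the origin by Lemma \ref{lem:tail}. Hence $\int_\D h^2(q-p)>0$, and $Z(s\varphi_r)>Z(0)$ for small $s>0$. By convexity we have
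\[Z(\varphi_r)-Z(0)\geq\frac{Z(s\varphi_r)-Z(0)}{s}>0,\]
and \eqref{eq:chain} with $r'\to1$ gives $Z_\Omega(t)\geq Z(\varphi_r)>Z_D(t)$.

Suppose next that $\Omega$ is invariant under the rotation by $2\pi/N$ about $f(0)$. By the uniqueness of the Riemann map we have $f'(e^{2\pi{\rm i}/N}z)=f'(z)$. Thus $1+zf''/f'$ is a holomorphic function of $z^N$ with positive real part and with value $1$ at the origin. By Herglotz's theorem there is a probability measure $m$ on the unit circle such that
\[1+\frac{zf''(z)}{f'(z)}=\int\frac{1+\xi^Nz^N}{1-\xi^Nz^N}\dd m(\xi),\]
and an integration gives
\[\log|f'(z)|^2=\int\log|F'(\xi z)|^2\dd m(\xi),\qquad\text{where }F'(z)=R\left(1-z^N\right)^{-2/N}.\]
By the Schwarz--Christoffel formula $F$ maps $\D$ onto the regular polygon $P$. In particular, $\chi_r(z)=\log|F'(rz)|^2$ belongs to $\K$ for $0<r<1$, and $\varphi_r=(\chi_r)^m$. We use \eqref{eq:jensen} with $t/r^2$ in place of $t$ to obtain
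\[Z_{f(r\D)}(t)\leq Z_{F(r\D)}(t)\leq Z_P(t).\]
The domains $f(r\D)$ exhaust $\Omega$, so their eigenvalues decrease to those of $\Omega$ as $r\to1$. Monotone convergence gives $Z_\Omega(t)\leq Z_P(t)$, which completes the proof of Theorem \ref{thm:main}.

It remains to prove Theorem \ref{thm:general}, where we again assume that $R=1$. Let $u_1,\ldots,u_n$ be orthonormal eigenfunctions for the first $n$ eigenvalues of $\D$, chosen this time in the complex form ${\rm const}\cdot J_{|l|}(j_{|l|,k}|z|)e^{{\rm i}l\arg z}$, so that each $|u_i|$ is radial. For $0<r<1$ let $M$ be the Hermitian matrix with entries $\int_\D e^{\varphi_r}u_i\overline{u_k}$. The min-max argument from the proof of Lemma \ref{lem:weight} shows that
\[\prod_{k=1}^n\lambda_k(\varphi_r)\leq\frac{1}{\det M}\prod_{k=1}^n\lambda_k(\D).\]
Let $v_1,\ldots,v_n$ be an orthonormal basis of the span of $u_1,\ldots,u_n$ which diagonalizes $M$. Then $\sum_k|v_k|^2=\sum_k|u_k|^2$ is radial, while $\varphi_r$ is harmonic with $\varphi_r(0)=0$. By Jensen's inequality and the mean value property we get
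\[\log\det M=\sum_{k=1}^n\log\int_\D e^{\varphi_r}|v_k|^2\geq\int_\D\varphi_r\sum_{k=1}^n|v_k|^2=0.\]
Since $\lambda_k(\Omega)\leq\lambda_k(f(r\D))=r^{-2}\lambda_k(\varphi_r)$, the inequality for the products follows as $r\to1$.

Put $x_k=\log\lambda_k(\Omega)$ and $y_k=\log\lambda_k(\D)$, so that all partial sums of $y_k-x_k$ are nonnegative. Let $\Psi$ be differentiable, convex and decreasing on $[x_1,\infty)$. Then $\Psi(x_k)-\Psi(y_k)\geq-\Psi'(y_k)(y_k-x_k)$, and the factors $-\Psi'(y_k)$ are nonnegative and nonincreasing in $k$. Summation by parts gives
\[\sum_{k=1}^n\Psi(x_k)\geq\sum_{k=1}^n\Psi(y_k),\qquad n\geq1.\]
The choice $\Psi(y)=\int_t^\infty\exp(-se^y)\,\dd s/s$ is admissible, because $\Psi'(y)=-\exp(-te^y)$, and it gives the integrated inequality. The function $\Psi(y)=\exp(-te^y)$ is convex for $te^y\geq1$, and it gives $Z_\Omega(t)\geq Z_\D(t)$ when $t\lambda_1(\Omega)\geq1$.

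Finally, let $t\geq1/4$ and $t\lambda_1(\Omega)<1$. Then $Z_\Omega(t)>1/e$. For the unit disk we have $\lambda_1=j_{0,1}^2>5.7$, $\lambda_2=\lambda_3=j_{1,1}^2>14$ and $\lambda_4=j_{2,1}^2>26$, and also $Z_\D(s)\leq1/(4s)$. Therefore
\[Z_\D(t)\leq Z_\D(1/4)\leq e^{-5.7/4}+2e^{-14/4}+e^{-26/5}Z_\D(1/20)<0.33<1/e,\]
and the proof of Theorem \ref{thm:general} is complete.

\section{\bf Some remarks} We close with four comments on the method and on its limits.

{\bf A.} The monotonicity in Lemma \ref{lem:tail} has a second, elementary explanation. If $a=0$, then by scaling $tp_t(0,0)$ is the value at $(0,0)$ of the heat kernel of $U/\sqrt{t}$ at time $1$. These domains shrink as $t$ grows whenever $U$ is starlike about $0$. The representation \eqref{eq:rellich} also identifies the measure $\omega_a$, and we used this for the case of equality. After integration over $a$ no geometric assumption is needed, since Harrell and Stubbe \cite{HarrellStubbe} proved that $tZ_U(t)$ is nonincreasing for every bounded plane domain. Their result is not enough for \eqref{eq:second}, because there $q-p$ is integrated against the weight $h^2$.

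{\bf B.} The convexity of the domains enters the proof of \eqref{eq:problem} only through the inequality $q\geq p$. Suppose that $t\mapsto tp_t(a,a)$ were nonincreasing at every point of every bounded simply connected domain with smooth boundary. Put $\varphi_\zeta(z)=\log|f'(\zeta z)|^2$ for complex $\zeta$ with $|\zeta|<1$. The increment $\varphi_{\zeta+\varepsilon e^{{\rm i}\theta}}-\varphi_\zeta$ is $\mathcal{O}(\varepsilon)$ and has mean zero in $\theta$. By Lemma \ref{lem:weight} the mean of $Z(\varphi_{\zeta+\varepsilon e^{{\rm i}\theta}})$ over $\theta$ would then be at least $Z(\varphi_\zeta)-\mathcal{O}(\varepsilon^3)$. The radial function $\zeta\mapsto Z(\varphi_\zeta)$ would be subharmonic, hence nondecreasing in $|\zeta|$, and \eqref{eq:problem} would follow for all simply connected domains. We do not know whether this pointwise monotonicity holds in general.

{\bf C.} For a starlike domain with polar boundary $\varrho(\theta)$, the bound of Laugesen and Siudeja \cite{LaugesenSiudeja} reads $Z_\Omega(t)\geq Z_\D(\pi Gt/|\Omega|)$, where their geometric factor $G$ is at least
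\[G_0=\frac{1}{2\pi}\int_0^{2\pi}\left(1+\frac{\varrho'(\theta)^2}{\varrho(\theta)^2}\right)\dd\theta.\]
Theorem \ref{thm:main} reads $Z_\Omega(t)\geq Z_\D(t/R^2)$. Consider the domain with $\varrho(\theta)=1+\varepsilon\cos k\theta$, which is convex for small $\varepsilon$. At the origin we have
\[\frac{|\Omega|}{\pi G_0}=1-\frac{k^2-1}{2}\varepsilon^2+o(\varepsilon^2),\qquad R^2=1-\frac{2k+1}{2}\varepsilon^2+o(\varepsilon^2).\]
So for every $k\geq3$ and small $\varepsilon\neq0$ our bound is strictly stronger at all times. On the other hand, their theorem covers all starlike domains, and it also applies to sums of eigenvalues.

{\bf D.} Theorem \ref{thm:main} has a probabilistic form, in which the Bessel functions of the Ismail--Miller conjecture \cite{IsmailMiller} are replaced by the regularized determinants
\[d_\Omega(x)=\prod_{n\geq1}\left(1+\frac{x}{\lambda_n(\Omega)}\right)e^{-x/\lambda_n(\Omega)},\qquad x\geq0.\]
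Since $\int_0^\infty(e^{-xt}-1+xt)e^{-\lambda t}\dd t/t=x/\lambda-\log(1+x/\lambda)$, we have
\[\frac{d_D(x)}{d_\Omega(x)}=\exp\int_0^\infty\left(e^{-xt}-1+xt\right)\frac{Z_\Omega(t)-Z_D(t)}{t}\dd t.\]
If $\Omega$ is convex, then the measure $(Z_\Omega(t)-Z_D(t))\dd t/t$ is nonnegative and has a finite second moment. By the L\'evy--Khintchine formula, $d_D/d_\Omega$ is therefore the two-sided Laplace transform of an infinitely divisible probability distribution on the real line.

\begin{thebibliography}{99}

\bibitem{Araki}
H. Araki, On an inequality of Lieb and Thirring, \emph{Lett. Math. Phys.} 19 (1990), 167--170.

\bibitem{BariczPrabhu}
\'A. Baricz, D. Prabhu K, On an infinitely divisible distribution involving modified Bessel functions, arXiv:2610.09779.

\bibitem{CarrollRatzkin}
T. Carroll, J. Ratzkin, Isoperimetric inequalities and variations on Schwarz's lemma, arXiv:1006.2310.

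\bibitem{DittmarHantke}
B. Dittmar, M. Hantke, About a P\'olya--Schiffer inequality, \emph{Ann. Univ. Mariae Curie-Sk{\l}odowska Sect. A} 65(2) (2011), 29--44.

\bibitem{Duren}
P.L. Duren, \emph{Univalent Functions}, Springer, New York, 1983.

\bibitem{HarrellStubbe}
E.M. Harrell, J. Stubbe, On trace identities and universal eigenvalue estimates for some partial differential operators, \emph{Trans. Amer. Math. Soc.} 349 (1997), 1797--1809.

\bibitem{IsmailMiller}
M.E.H. Ismail, K.S. Miller, An infinitely divisible distribution involving modified Bessel functions, \emph{Proc. Amer. Math. Soc.} 85 (1982), 233--238.

\bibitem{LaugesenMorpurgo}
R.S. Laugesen, C. Morpurgo, Extremals for eigenvalues of Laplacians under conformal mapping, \emph{J. Funct. Anal.} 155 (1998), 64--108.

\bibitem{LaugesenSiudeja}
R.S. Laugesen, B.A. Siudeja, Sharp spectral bounds on starlike domains, \emph{J. Spectr. Theory} 4 (2014), 309--347.

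\bibitem{LiebThirring}
E.H. Lieb, W. Thirring, Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities, in: \emph{Studies in Mathematical Physics}, Princeton University Press, Princeton, 1976, 269--303.

\bibitem{Luttinger}
J.M. Luttinger, Generalized isoperimetric inequalities, \emph{J. Math. Phys.} 14 (1973), 586--593.

\bibitem{PolyaSchiffer}
G. P\'olya, M. Schiffer, Convexity of functionals by transplantation, \emph{J. Analyse Math.} 3 (1954), 245--346.

\bibitem{PolyaSzego}
G. P\'olya, G. Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, Princeton, 1951.

\bibitem{SSV}
R.L. Schilling, R. Song, Z. Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed., De Gruyter, Berlin, 2012.

\end{thebibliography}

\end{document}
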